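\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=3cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dsem}[1]{[\![{#1}]\!]}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\mystop}{\mathtt{Stop}}
\newcommand{\Fin}{\mathcal{F}_{\mathit{df}}}
\newcommand{\tr}{\mathrm{tr}}

\title{On the Free Algebras of CSP, without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of van Glabbeek and Plotkin that the finitary stable
failures processes with results in a set $X$ form the free algebra over $X$
for a theory of internal choice, deterministic external choice and divergence.
Their proof depends on the existence and uniqueness of saturated normal forms.
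We replace both by one short structural induction, which applies the axioms
directly to the two terms being compared. The proof is self-contained and
places no restriction on $X$ or on the alphabet. It also yields their four
characterisations of initial algebras, with and without divergence, and with
either deterministic or binary external choice.
\end{abstract}

\section{Introduction}

We are concerned with the monad that the algebraic theory of
effects~\cite{PP02} assigns to Hoare's CSP~\cite{BHR84,Hoa85}. Van Glabbeek
and Plotkin~\cite{GP10} present it by an equational theory, $\CSP(|,\Omega)$,
of internal choice, deterministic external choice and divergence. Their main
theorem~\cite[Section~7]{GP10} identifies the free algebra over a set $X$ with
the algebra $\Fin(X)$ of \emph{finitary $X$-processes}. This is a version of
the stable failures model~\cite{BKO87,Ros98} in which processes may return
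results in $X$. The theorem underlies their combination of CSP with Moggi's
computational $\lambda$-calculus~\cite{Mog91}.

The substance of the theorem is completeness: terms denoting the same process
are provably equal. The proof in~\cite{GP10} follows De Nicola~\cite{DeN85},
whose method goes back to work with Hennessy on testing~\cite{DH84}. One
defines normal forms recursively, using \emph{saturated} families of sets of
actions. One derives some auxiliary equations, and uses them in an induction,
left to the reader in~\cite{GP10}, to show that every term has a normal form.
A further induction shows that a normal form is determined by its denotation.
Related results have been obtained in similar ways. Chen, Fokkink and van
Glabbeek~\cite{CFG08} extend saturated normal forms to open terms under weak
failures semantics, and de Frutos Escrig et al.~\cite{FGPR13} use head normal
forms to treat several linear-time semantics uniformly.

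It turns out that no normalisation is needed here. One of the axioms says that
if an external choice lies below a term $t$, then it still does after we add
to it any top-level branch of $t$. Suppose that all the behaviour of an
external choice $s$ is behaviour of $t$. We start from a choice below $t$ that
offers no action not offered by $s$, and add to it every branch of $t$ whose
action $s$ offers. The result lies below $t$ by the axiom, and above $s$ by
induction. That is the whole idea.

Two of the ingredients are familiar from normal form proofs: pooling all the
continuations of a term after a given action, and using a refusal to locate a
summand with few initial actions. Both can be seen
in~\cite[Section~3]{CFG08}, which also proves inequations by induction, and is
the closest argument known to us. What is new, as far as we know, is that they
suffice on arbitrary terms, with nothing saturated or normalised beforehand.
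Our proof of definability is a condensed form of the one in~\cite{GP10}.

After the preliminaries of Section~\ref{prelim}, we describe the theory and
its model in Section~\ref{constructors}. Section~\ref{free} proves the main
result, Theorem~\ref{Free}; the new argument is Proposition~\ref{complete}.
In Section~\ref{other}, on which the main result does not depend, we recover
the remaining initiality theorems of~\cite{GP10}. Section~\ref{discussion}
compares the two proofs.

\section{Technical preliminaries}\label{prelim}

The only general fact we need is the usual construction of the free algebra of
an equational theory over a set $X$. Its elements are the \emph{terms over
$X$}, built from the elements of $X$ by the operation symbols, taken modulo
provable equality. For $X=\emptyset$ this is the initial algebra.

Each of our theories has a binary operation $\sqcap$ that is a
\emph{semilattice}, that is, associative, commutative and idempotent. We
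abbreviate the equation $s\sqcap t=t$ to $s\leq t$; in~\cite{GP10} it is
written $t\sqsubseteq s$. When we assert $s\leq t$ of two terms, we mean that
it is provable. Modulo provable equality, $\leq$ is a partial order with
$\sqcap$ as least upper bound. A zero for $\sqcap$ is a least element, and any
operation that distributes over $\sqcap$ is monotone.

Throughout, $A$ is an arbitrary set of \emph{actions}, and $\varepsilon\in A^*$
is the empty sequence.

\section{The constructors and their model}\label{constructors}

\paragraph{The theory}
Besides internal choice $\sqcap$, the theory $\CSP(|,\Omega)$ has two
operation symbols for each finite $I\subseteq A$, with arguments indexed by
$I$. They form the terms
\[
\bigbox_{a\in I}a\,t_a
\qquad\mbox{and}\qquad
\Omega\boxempty\bigbox_{a\in I}a\,t_a
\]
which we call \emph{choices}, of the \emph{stable} and the \emph{unstable
kind} respectively. The \emph{actions} of such a choice are the elements of
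$I$, and its \emph{branches} are the pairs $(a,t_a)$. The unstable choice with
no branches is written $\Omega$.

Given a choice $c$, an action $b$ and a term $u$, we \emph{adjoin} $(b,u)$ to
$c$ as follows. If $c$ has a branch $(b,v)$, we replace it by $(b,v\sqcap u)$;
otherwise we add $(b,u)$ as a new branch. The result, $c\oplus(b,u)$, is a
choice of the same kind as $c$. The axioms are:
\begin{itemize}
\item[(A1)] $\sqcap$ is a semilattice with zero $\Omega$.
\item[(A2)] Choices of both kinds distribute over $\sqcap$ in each argument.
\item[(A3)] $c\oplus(b,u)\,\leq\,c\sqcap d$, whenever $c$ and $d$ are choices
and $(b,u)$ is a branch of $d$.
\end{itemize}

This is the theory of~\cite[Section~6]{GP10}, with two differences of
presentation. First, arguments are there indexed by sequences of distinct
actions, with axioms making their order irrelevant; this amounts to indexing
by sets. Second, (A3) is there written out as four axioms, one for each pair
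of kinds, and a choice may mention an action several times, meaning that the
corresponding arguments are combined by $\sqcap$. The only extra instances so
obtained adjoin $(b,u)$ when $d$ has a branch $(b,u\sqcap u')$. They follow
from ours, as $c\oplus(b,u)\leq c\oplus(b,u\sqcap u')$ by monotonicity.

\paragraph{The model}
Fix a set $X$. There are three disjoint sorts of \emph{observation}:
\emph{traces} $w$, \emph{$X$-traces} $wx$ and \emph{failures} $(w,W)$, where
$w\in A^*$, $x\in X$ and $W\subseteq A$. We write $ao$ for the observation $o$
with its sequence $w$ replaced by $aw$, and put $aP=\{ao\mid o\in P\}$. An
\emph{$X$-process} is a set $P$ of observations such that:
\begin{itemize}
\item[(P1)] $\varepsilon\in P$.
\item[(P2)] If $wa$, $wx$ or $(w,W)$ is in $P$, then so is $w$.
\item[(P3)] If $(w,W)\in P$ and $V\subseteq W$, then $(w,V)\in P$.
\item[(P4)] If $(w,W)\in P$, $V\subseteq A$ and $wa\notin P$ for all $a\in V$,
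then $(w,W\cup V)\in P$.
\end{itemize}
(In~\cite{GP10} the failures are listed separately, making $P$ a pair $(T,F)$.)
The process is \emph{finitary} if it has finitely many traces and $X$-traces,
and $\Fin(X)$ is the set of finitary $X$-processes. The
generators\footnote{The trace $\varepsilon$, required by (P1), is not
displayed in the formula for $\eta(x)$ in~\cite{GP10}.} and operations are:
\begin{align*}
\eta(x)&=\{\varepsilon,x\}\\
P\sqcap Q&=P\cup Q\\
\Omega\boxempty\bigbox_{a\in I}a\,P_a
  &=\{\varepsilon\}\cup\bigcup_{a\in I}aP_a\\
\bigbox_{a\in I}a\,P_a
  &=\{\varepsilon\}\cup\bigcup_{a\in I}aP_a
    \cup\{(\varepsilon,W)\mid W\cap I=\emptyset\}
\end{align*}

\begin{lemma}\label{sound}
With these operations $\Fin(X)$ is a $\CSP(|,\Omega)$-algebra, and it contains
every $\eta(x)$.
\end{lemma}
\begin{proof}
Conditions (P1)--(P4) hold for $\eta(x)$ and are preserved by binary unions.
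A choice satisfies (P1) by definition. For $w\neq\varepsilon$ it inherits
(P2)--(P4) from the $P_a$, and for $w=\varepsilon$ they hold because its
traces of length one are exactly the elements of $I$. Being finitary is
evidently preserved.

Axiom (A1) holds as $\Omega=\{\varepsilon\}$ is contained in every process,
and (A2) holds as $a(P\cup Q)=aP\cup aQ$. For (A3), any observation that $c$
gains when $(b,Q)$ is adjoined lies in $bQ$, and $bQ$ is contained in any
choice having $(b,Q)$ as a branch.
\end{proof}

Every term $t$ over $X$ thus has a denotation $\dsem{t}\in\Fin(X)$, with
$\dsem{x}=\eta(x)$.

\section{Free algebras}\label{free}

We first show that the denotation map is onto, and then that it reflects the
order.

\begin{lemma}\label{definable}
Every finitary $X$-process is the denotation of a term over $X$.
\end{lemma}
\begin{proof}
We use induction on the greatest length of a trace of the process $P$. The set
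$K=\{a\in A\mid a\in P\}$ is finite. For $a\in K$, the set
$P_a=\{o\mid ao\in P\}$ is a finitary $X$-process to which the induction
hypothesis applies. So it is enough to show that $P$ is the union of the
following finitely many processes:
\begin{equation}\label{pieces}
\Omega\boxempty\bigbox_{a\in K}a\,P_a,
\qquad
\eta(x)\quad(x\in P),
\qquad
\bigbox_{a\in I}a\,P_a\quad
\bigl(I\subseteq K,\ (\varepsilon,A\setminus I)\in P\bigr).
\end{equation}
Each is contained in $P$, by (P1) and (P3). Conversely, the first contains
$\varepsilon$ and every $ao\in P$, since then $a\in K$ by (P2). An $X$-trace
$x\in P$ lies in $\eta(x)$. Finally, given $(\varepsilon,W)\in P$, take
$I=K\setminus W$. Then $A\setminus I=W\cup(A\setminus K)$, so by (P4) the
stable choice over $I$ is listed, and it contains $(\varepsilon,W)$.
\end{proof}

Any term $t$, just as it is written, is built by $\sqcap$ from one or more
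elements of $X$ and choices. Call these its \emph{summands}, and call the
branches of these choices the \emph{branches of $t$}. Every summand $d$
satisfies $d\leq t$. As $\dsem{t}$ is the union of the denotations of the
summands, we can read off from the definitions that:
\begin{itemize}
\item[(i)] $x\in\dsem{t}$ iff $x$ is a summand of $t$;
\item[(ii)] $(\varepsilon,A\setminus I)\in\dsem{t}$ iff some summand of $t$ is
a stable choice with all its actions in $I$;
\item[(iii)] $ao\in\dsem{t}$ iff $o\in\dsem{u}$ for some branch $(a,u)$ of $t$.
\end{itemize}

\begin{proposition}\label{complete}
For all terms $s$ and $t$ over $X$, if $\dsem{s}\subseteq\dsem{t}$ then
$s\leq t$.
\end{proposition}
\begin{proof}
We use structural induction on $s$, for all $t$ at once. If $s$ is an element
of $X$, apply (i). If $s$ is $s_1\sqcap s_2$, the induction hypothesis gives
$s_1\leq t$ and $s_2\leq t$, so $s\leq t$.

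Now let $s$ be a choice, with branches $(a,s_a)$ for $a\in I$. Each $a\in I$
is a trace of $\dsem{s}$, so by (iii) the term $t$ has at least one branch
$(a,u)$. Let $t_a$ be the internal choice of all such $u$. By (iii) again,
$\dsem{s_a}\subseteq\dsem{t_a}$, and so $s_a\leq t_a$ by the induction
hypothesis.

There is a choice $c\leq t$, of the same kind as $s$, all of whose branches
are branches of $t$ with actions in $I$. Indeed, if $s$ is unstable we take
$\Omega$. If $s$ is stable then
$(\varepsilon,A\setminus I)\in\dsem{s}\subseteq\dsem{t}$, and we take the
summand given by (ii).

Adjoin to $c$, one after another, all the branches $(a,u)$ of $t$ with
$a\in I$. Each step preserves $c\leq t$: if $d$ is a summand of $t$ with
branch $(a,u)$, then (A3) gives
\[
c\oplus(a,u)\;\leq\;c\sqcap d\;\leq\;t.
\]
At the end $c$ still has the kind of $s$, and its branches are, up to the
semilattice laws, the $(a,t_a)$ for $a\in I$. By monotonicity, $s\leq c\leq t$.
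\end{proof}

\begin{theorem}[van Glabbeek and Plotkin]\label{Free}
For every set $X$, the algebra $\Fin(X)$, with unit $\eta$, is free over $X$
for the theory $\CSP(|,\Omega)$. In particular, $\Fin(\emptyset)$ is initial.
\end{theorem}
\begin{proof}
By Lemma~\ref{sound}, denotation induces a homomorphism from the free algebra
to $\Fin(X)$, sending $x$ to $\eta(x)$. It is surjective by
Lemma~\ref{definable}. If $\dsem{s}=\dsem{t}$, then Proposition~\ref{complete}
gives $s\leq t$ and $t\leq s$, so $s=t$ is provable. The homomorphism is
therefore also injective.
\end{proof}

\section{Other choices of constructors}\label{other}

Three more theories are considered in~\cite{GP10}. They arise by leaving out
divergence, by making binary external choice primitive, or by doing both.

\paragraph{Removing divergence}
The theory $\CSP(|)$ is obtained by deleting the unstable choices, including
$\Omega$, and the equations that mention them. Its model comes
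from~\cite{BHR84}. A \emph{finitary refusal set} is a set $F$ of failures
$(w,W)$, each with $W$ finite, such that:
\begin{itemize}
\item the set $\tr_F=\{w\mid(w,\emptyset)\in F\}$ is finite, nonempty and
prefix-closed;
\item (P3) holds, and if $(w,W)\in F$ and $wa\notin\tr_F$ then
$(w,W\cup\{a\})\in F$.
\end{itemize}
Internal and stable choice are given by the formulas of
Section~\ref{constructors}, keeping only the failures with $W$ finite.

Call $P\in\Fin(\emptyset)$ \emph{divergence-free} if $(w,\emptyset)\in P$ for
every trace $w\in P$. Internal and stable choice preserve this property.
Keeping only the failures with $W$ finite is a homomorphism from the
divergence-free processes to the finitary refusal sets. It has the inverse
\[
F\;\mapsto\;\tr_F\cup
\{(w,W)\mid(w,V)\in F\mbox{ for all finite }V\subseteq W\}
\]
since, by (P3) and (P4), whether $(w,W)\in P$ depends only on the finite set
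$\{a\in W\mid wa\in P\}$. We may therefore identify the two algebras.

\begin{theorem}[{\cite[Section~5]{GP10}}]\label{Initial}
The finitary refusal sets form an initial $\CSP(|)$-algebra.
\end{theorem}
\begin{proof}
The axioms hold by Lemma~\ref{sound}. If the process $P$ of
Lemma~\ref{definable} is divergence-free, then so are the $P_a$, and by (P4)
the list~(\ref{pieces}) includes the stable choice over $K$. This contains the
unstable one, which can be dropped. So $P$ is the denotation of a closed
$\CSP(|)$-term. Next, when $s$ and $t$ contain no unstable choices, the proof
of Proposition~\ref{complete} introduces none, and so takes place within
$\CSP(|)$. We conclude as for Theorem~\ref{Free}.
\end{proof}

\paragraph{Binary external choice}
The theory $\CSP(\boxempty)$, whose axioms are from~\cite{DeN85}, has a
constant $\mystop$, unary prefixes $a\rightarrow-$, and binary operations
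$\sqcap$ and $\boxempty$. The latter two are semilattices, each distributes
over the other, $\mystop$ is a zero for $\boxempty$, and
\begin{equation}\label{prefix}
a\rightarrow(x\sqcap y)\;=\;(a\rightarrow x)\sqcap(a\rightarrow y)
\;=\;(a\rightarrow x)\boxempty(a\rightarrow y).
\end{equation}
The theory $\CSP(\boxempty,\Omega)$ adds a zero $\Omega$ for $\sqcap$.

In $\Fin(\emptyset)$, the operations $\mystop$ and $a\rightarrow-$ are the
stable choices over $\emptyset$ and $\{a\}$. The process $P\boxempty Q$ is
$P\cup Q$, except that a failure $(\varepsilon,W)$ is kept only if it lies in
both $P$ and $Q$. This satisfies (P1)--(P4), and is divergence-free if $P$ and
$Q$ are. The semilattice and distributive laws hold because, on membership of
any one observation, $\sqcap$ acts as disjunction and $\boxempty$ as
disjunction or conjunction. The laws for the zeros and~(\ref{prefix}) are
immediate from the definitions.

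We can now read a stable choice as the $\boxempty$-combination of the terms
$a\rightarrow t_a$ (or $\mystop$, if there are none), and an unstable one as
the same with a further component $\Omega$. This reading preserves
denotations.

\begin{lemma}\label{translate}
Under this reading, $\CSP(\boxempty,\Omega)$ proves the axioms of
$\CSP(|,\Omega)$, and proves each of its own closed terms equal to a closed
$\CSP(|,\Omega)$-term. The same holds for $\CSP(\boxempty)$ and $\CSP(|)$.
\end{lemma}
\begin{proof}
Axiom (A1) is given, and (A2) holds as $\boxempty$ and the prefixes distribute
over $\sqcap$. For (A3), write $v$ for $b\rightarrow u$. Then
$c\oplus(b,u)=v\boxempty c$ by~(\ref{prefix}), and $d=v\boxempty d$ by
idempotence. As $\boxempty$ is monotone,
\[
c\oplus(b,u)\;=\;v\boxempty c\;\leq\;(c\sqcap v)\boxempty(c\sqcap d)
\;=\;c\sqcap(v\boxempty d)\;=\;c\sqcap d.
\]
For the second claim we use structural induction. Since $\mystop$, $\Omega$
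and the prefixes are choices, the only case to consider is $s\boxempty t$,
with $s$ and $t$ already of the required form. Distributing $\boxempty$ over
$\sqcap$ reduces it to $c\boxempty d$ for choices $c$ and $d$, where by
commutativity we may suppose that $c$ is unstable if $d$ is. Then
$c\boxempty d$ equals the choice obtained by adjoining all the branches of $d$
to $c$. None of these steps introduces $\Omega$ if it is absent.
\end{proof}

\begin{theorem}[{\cite[Sections~3 and~6]{GP10}}]
The finitary refusal sets form an initial $\CSP(\boxempty)$-algebra, and the
finitary $\emptyset$-processes form an initial
$\CSP(\boxempty,\Omega)$-algebra.
\end{theorem}
\begin{proof}
The axioms were checked above, and every element is definable by
Theorem~\ref{Initial} or~\ref{Free}, respectively. Given two closed terms with
the same denotation, Lemma~\ref{translate} lets us suppose that they are terms
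of $\CSP(|)$, respectively $\CSP(|,\Omega)$. That theory proves them equal, by
the same two theorems, and Lemma~\ref{translate} transfers the proof.
\end{proof}

\section{Discussion}\label{discussion}

The proof of Theorem~\ref{Free} shares soundness and definability with the
original. Proposition~\ref{complete} takes the place of everything else: the
saturated families, the two shapes of normal form, the derived equations, and
the proofs of existence and uniqueness. Saturation prepares a term in advance
for every choice that might be compared with it. For example, the term
\[
\mystop\;\sqcap\;\bigbox_{a\in I}a\,\mystop
\]
has two summands, whereas its saturated normal form has $2^{|I|}$. We build
only the one choice that a given comparison calls for, and (A3) is exactly the
step needed to build it.

The argument also shows what each axiom contributes. The zero law provides the
starting point for unstable choices, and (A2) is used only through
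monotonicity. Taking $X$ to be a set of variables, it follows that (A2) can be
weakened to monotonicity without changing the theory.

Like~\cite{GP10}, we have dealt only with finitary, recursion-free processes,
and our induction relies on terms being finite. For a complete axiomatic
semantics of the stable failures model with unbounded nondeterminism, see
Isobe and Roggenbach~\cite{IR06}. The questions raised in~\cite{GP10} about
binary deconstructors and about free algebras in the presence of recursion are
not addressed here.

\begin{thebibliography}{99}

\bibitem{BKO87}
J.A. Bergstra, J.W. Klop and E.-R. Olderog.
Failures without chaos: a new process semantics for fair abstraction.
Report CS-R8625, CWI, Amsterdam, 1986.

\bibitem{BHR84}
S.D. Brookes, C.A.R. Hoare and A.W. Roscoe.
A theory of communicating sequential processes.
\emph{Journal of the ACM} 31(3):560--599, 1984.

\bibitem{CFG08}
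T. Chen, W. Fokkink and R.J. van Glabbeek.
On finite bases for weak semantics: failures versus impossible futures.
arXiv:0810.4904, 2008.

\bibitem{DeN85}
R. De Nicola.
Two complete axiom systems for a theory of communicating sequential processes.
\emph{Information and Control} 64:136--172, 1985.

\bibitem{DH84}
R. De Nicola and M. Hennessy.
Testing equivalences for processes.
\emph{Theoretical Computer Science} 34:83--133, 1984.

\bibitem{FGPR13}
D. de Frutos Escrig, C. Gregorio Rodr\'iguez, M. Palomino and
D. Romero Hern\'andez.
Unifying the linear time-branching time spectrum of strong process semantics.
\emph{Logical Methods in Computer Science} 9(2:11):1--74, 2013.

\bibitem{GP10}
R.J. van Glabbeek and G.D. Plotkin.
On CSP and the algebraic theory of effects.
In \emph{Reflections on the Work of C.A.R. Hoare}, Springer, 2010.
arXiv:1007.5488.

\bibitem{Hoa85}
C.A.R. Hoare.
\emph{Communicating Sequential Processes}. Prentice Hall, 1985.

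\bibitem{IR06}
Y. Isobe and M. Roggenbach.
A complete axiomatic semantics for the CSP stable-failures model.
In \emph{CONCUR 2006}, LNCS 4137, Springer, 2006.

\bibitem{Mog91}
E. Moggi.
Notions of computation and monads.
\emph{Information and Computation} 93(1):55--92, 1991.

\bibitem{PP02}
G.D. Plotkin and A.J. Power.
Notions of computation determine monads.
In \emph{FoSSaCS 2002}, LNCS 2303, Springer, 2002.

\bibitem{Ros98}
A.W. Roscoe.
\emph{The Theory and Practice of Concurrency}. Prentice Hall, 1998.

\end{thebibliography}

\end{document}
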